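\documentclass{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\tr}{{\rm Tr}}
\newcommand{\Wg}{{\rm Wg}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wl}{\langle\!\langle}
\newcommand{\wrr}{\rangle\!\rangle}

\begin{document}

\title{A semiclassical matrix model for networks of chaotic cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a semiclassical matrix model for transport through any finite network of
chaotic cavities, with or without time-reversal symmetry. In its diagrammatic rules the
Kirchhoff matrix of the network takes the place of the number of channels. We prove that
the model reproduces every moment of the scattering matrix predicted by random matrix
theory, for all channel numbers, and that the semiclassical diagrams give the complete
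asymptotic expansion of these moments. This extends an equivalence known for a single
cavity. For a chain with arbitrary channel numbers and broken time-reversal symmetry we
also obtain all counting statistics explicitly, from one cavity to the localized regime.
\end{abstract}

\maketitle

\section{Introduction}

Random matrix theory (RMT) accounts for wave transport through a chaotic cavity by drawing
its scattering matrix from a circular ensemble: the CUE when time-reversal symmetry is
broken ($\beta=2$) and the COE when it is present ($\beta=1$) \cite{beenakker}. This
requires that a particle explore the whole cavity before leaving. An extended conductor
does not have that property. It is commonly modelled by several cavities joined by point
contacts, each with its own random matrix \cite{IWZ}.

We consider any finite network of this kind, with ideal contacts and any number of leads.
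Let $\S$ be its scattering matrix, $\S_{21}$ the block connecting two leads, and
$\T=\S_{21}^\dag\S_{21}$. The counting statistics are the averages of
$p_\lambda(\T)=\prod_i\tr\,\T^{\lambda_i}$, where $\lambda$ is a partition. They are sums
of moments of the elements of $\S$.

Semiclassically, such moments are sums over sets of trajectories which follow each other
along links and exchange partners at encounters \cite{RS,MHBH}. For one cavity, Berkolaiko
and Kuipers proved that the resulting series agrees with RMT to all orders \cite{BK}.
Novaes gave a direct proof by encoding the diagrams in an integral over $N\times N$
matrices and letting $N\to0$, first for $\beta=2$ \cite{N13} and then for $\beta=1$
\cite{N15}. His method has since been applied to energy correlations, time delay and tunnel
barriers, always for a single cavity (see the review \cite{review}). For networks and
chains, the first quantum corrections are known from trajectories \cite{argaman}, from
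circuit theory and sigma models \cite{CN,chain}, and from RMT \cite{KB}. Cavities in series
have also been treated with a Brownian motion model \cite{DKB}. In the continuum limit of a
thick wire, Brouwer and Altland derived localization from trajectories \cite{BA}.

To our knowledge, no equivalence to all orders has been established for networks. The new
difficulty is that a wave may cross the contacts any number of times. Thus $\S$ is not a
polynomial in the random matrices, its moments are in general not rational functions of
the channel numbers, and the contribution of long paths must be controlled.

We introduce a model with one matrix per cavity and obtain three results. First, its
$N\to0$ limit equals the RMT value of every moment, for all channel numbers and
$\beta=1,2$, see (\ref{resultA}). For one cavity this is the result of \cite{N13,N15}.
Second, the semiclassical diagrams give the full asymptotic expansion of every moment, see
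(\ref{resultB}). Here long paths are controlled by an identity that expresses current
conservation. Third, for chains with $\beta=2$ we evaluate all counting statistics, see
(\ref{resultC}) and (\ref{hook}).

\section{Semiclassical Diagrammatics}

For one cavity with leads of $N_0$ and $N_1$ channels and $\beta=2$, the RMT formula
recovered in \cite{N13} is
\be\label{one}
\E\,p_\lambda(\T)=\frac{1}{n!}\sum_{\mu\vdash n}\frac{[N_0]_\mu[N_1]_\mu}{[N_0+N_1]_\mu}
\chi_\mu(1^n)\chi_\mu(\lambda),\qquad\lambda\vdash n.
\ee
Here $\E$ is the ensemble average, $\chi_\mu$ are the characters of $S_n$, and
\be\label{poch}
[D]_\mu=\prod_{(i,j)\in\mu}\left(j+\frac{\beta}{2}(D-i)\right)
\ee
is a product over the boxes of $\mu$, with $i$ labelling rows.

Now take $L$ cavities. Let $C_{uv}=C_{vu}$ be the number of channels joining cavities $u$
and $v$, with $C_{vv}=0$. Let $R_v$ be the number of lead channels attached to $v$, and
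$M_v=R_v+\sum_uC_{uv}$. We assume that the network is connected and that some $R_v$ is
positive. Define
\be
K(\zeta)={\rm diag}(M_1,\ldots,M_L)-\zeta C,\qquad K=K(1).
\ee
The Kirchhoff matrix $K$ has row sums $R_v$. It is positive definite, because
$x^TKx=\sum_vR_vx_v^2+\sum_{u<v}C_{uv}(x_u-x_v)^2$. By the Perron--Frobenius theorem the
matrix $C_{uv}/\sqrt{M_uM_v}$ then has spectral radius less than one. Hence there is
$\rho<1$ such that $K(\zeta)$ is invertible for $|\zeta|\le1/\rho$.

Cavity $v$ has $M_v$ ports, one for each channel attached to it. In RMT it is given a
matrix $U_v$ from CUE($M_v$) or COE($M_v$), independently of the other cavities. Let
$U=\bigoplus_vU_v$. Let $\Pi$ be the symmetric matrix that exchanges the two ports
$p,\bar p$ of each internal channel and vanishes on lead ports. Then $\S=\S(1)$, where
\be\label{Sz}
\S(z)=\left[U(1-z\Pi U)^{-1}\right]_{\rm leads}
=\sum_{t\ge0}z^t\left[U(\Pi U)^t\right]_{\rm leads}
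\ee
and $t$ counts the crossings of contacts. We wish to compute
\be\label{moment}
\M=\E\prod_{k=1}^n\S_{o_ki_k}\S^*_{o'_ki'_k}
\ee
for arbitrary lead channels. Moments with unequal numbers of $\S$ and $\S^*$ vanish.

An incoming vector $a$ on the lead ports produces outgoing amplitudes $b=U(a+z\Pi b)$.
Since $\|b\|^2=\|a\|^2+|z|^2\|\Pi b\|^2$, the rational function $\S(z)$ is a contraction
on the unit disc. Write
\be\fl
f(z)=\prod_{k=1}^n\S_{o_ki_k}(z)=\sum_tf_tz^t,\qquad
h(z)=\prod_{k=1}^n\S_{o'_ki'_k}(z)=\sum_th_tz^t.
\ee
The map $U\to e^{i\theta}U$ preserves the ensemble and sends $\S(z)$ to
$e^{i\theta}\S(e^{i\theta}z)$. Therefore $\E f_th^*_{t'}=0$ for $t\ne t'$. Averaging over
$\theta$ and using Parseval's identity, we get
\be\label{length}
\M=\sum_{t\ge0}\M_t,\qquad\M_t=\E f_th_t^*,\qquad\sum_{t\ge0}|\M_t|\le1.
\ee

Semiclassically, (\ref{moment}) involves $n$ direct trajectories, from $i_k$ to $o_k$, and
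$n$ partner trajectories, from $i'_k$ to $o'_k$. A diagram includes a bijection $\pi$ that
takes each of the $2n$ ends of the direct trajectories to an end of a partner lying in the
same channel. For $\beta=2$ it must take initial ends to initial ends. The diagrams are
the same as for one cavity \cite{MHBH,N13,N15}, and only their weights change. We label
each of the two sides of every encounter by a cavity, and each external end by the cavity
to which its channel is attached. The weight is the sum, over the labels of the encounters,
of the product of the factors
\be\label{rules}\fl
(K^{-1})_{uv}\ \mbox{ for a link joining $u$ to $v$},\qquad
-K_{uv}\ \mbox{ for an encounter with sides $u,v$}.
\ee

These rules come from the argument of \cite{MHBH}, applied to a particle that hops between
cavities. Take equal Heisenberg times, set to one, so that the classical propagator over a
time $s$ is $e^{-Ks}$. A link gives its time integral, $K^{-1}$. The stretches of an
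encounter move together and share one propagator. At vanishing Ehrenfest time the phase
space integral selects its term linear in $s$, which is $-K$. As for one cavity, the rules
are the physical input: they define the series about which we prove our results.

For example, take a chain with $\Lambda$ channels in every contact and lead, so that
$(K^{-1})_{uv}=u(L+1-v)/[\Lambda(L+1)]$ for $u\le v$. For $\beta=1$, the diagram with one
encounter of two stretches contributes
\be\fl
-\Lambda^2\sum_{u,v}(K^{-1})_{1u}(K^{-1})_{uL}K_{uv}(K^{-1})_{vv}
=-\frac13\left(1-\frac{1}{(L+1)^2}\right)
\ee
to the conductance. This is the known weak localization correction \cite{argaman}.

To generate all diagrams, assign to each cavity an $N\times N$ matrix $Z_v$, with $N\ge n$,
complex for $\beta=2$ and real for $\beta=1$. An end $e$ belongs to trajectory number
$k(e)$ and lies in channel $c(e)$, attached to cavity $v(e)$. Let
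\be\label{obs}
\Ob(Z)=\sum_\pi\prod_e\delta_{c(e),c(\pi e)}\,(Z_{v(e)})^\#_{k(e),k(\pi e)}.
\ee
The product is over the ends of the direct trajectories. The symbol $\#$ means complex
conjugation for a final end and has no effect for an initial one. The matrix model is
\be\label{model}\fl
G(\zeta)=\frac{1}{\mathcal{Z}}\int_{\|Z_v\|<1}\prod_vdZ_v\,
\exp\left(-\frac\beta2\sum_{u,v}\sum_{q\ge1}\frac{K_{uv}(\zeta^q)}{q}
\tr[(Z_uZ_v^\dag)^q]\right)\Ob(Z),
\ee
where $\mathcal{Z}$ is the same integral with $\zeta=0$ and $\Ob=1$. Equivalently, for
$|\zeta|<1$,
\be\label{model2}
G(\zeta)=\left\langle\Ob(Z)\prod_{u,v}\det(1-\zeta Z_uZ_v^\dag)^{-\beta C_{uv}/2}
\right\rangle=\sum_{t\ge0}G_t\zeta^t.
\ee
The brackets denote an average over independent matrices $Z_v$ with densities proportional
to $\det(1-Z_vZ_v^\dag)^{\beta M_v/2}$.

Treat the $q=1$ term of (\ref{model}) as a Gaussian weight and apply Wick's rule. A
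contraction of $Z_u$ with $Z_v^*$ gives $(K(\zeta)^{-1})_{uv}$. A trace with $q\ge2$ is an
encounter of $q$ stretches, with weight $-K_{uv}(\zeta^q)$. Its factors $Z_u$ form one
side and its factors $Z_v^\dag$ form the other. Row indices run along direct trajectories
and column indices along partners. As in \cite{N13,N15}, the factor $\beta/(2q)$ cancels
the $2q/\beta$ symmetries of the vertex. The labels do not affect this, since rotations
preserve the two sides, reflections exchange them, and $K$ is symmetric.

A closed index line is a periodic orbit and carries a factor $N$. Setting $N=0$, which is
Novaes' prescription, therefore leaves each semiclassical diagram exactly once. At
$\zeta=1$ its weight is (\ref{rules}).

\section{Exact Solution}

We show that each $G_t$ is a rational function of $N$, regular at $N=0$, and that for all
channel numbers
\be\label{resultA}
\lim_{N\to0}G_t=\M_t,\qquad\mbox{so that}\qquad\sum_{t\ge0}\,\lim_{N\to0}G_t=\M.
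\ee
The standard facts we need are collected in the Appendix.

Consider first one cavity with $M$ ports. Let $U$ be the $M\times M$ corner of a matrix
from the circular ensemble of dimension $D=M+2N$, and write $\E_N$ for the average over
it. Thus $\E_0=\E$. Let $a,b,a',b'$ be complex $M\times N$ matrices, with rows $a_p$ and
so on. For $\beta=1$ take $b=a$ and $b'=a'$. Then
\be\label{cf}\fl
\E_N\exp\left(\frac\beta2\tr[b^TUa+b'^TU^*a']\right)
=\left\langle\exp\left(\frac\beta2\sum_p[a_pZa_p'^T+b_pZ^*b_p'^T]\right)\right\rangle.
\ee
To see this, recall that $Z$ is the corner of a Haar matrix from ${\rm U}(D)$ or
${\rm O}(D+1)$. By (\ref{bessel}) and (\ref{james}), the left side is
$F_D(\beta^2ab^Tb'a'^T/4)$ and the right side is $F_D(\beta^2a'^Tab^Tb'/4)$. The two
arguments have the same nonzero eigenvalues, which proves (\ref{cf}). This identity is a
bosonic form of Zirnbauer's colour--flavour transformation \cite{Z96,FK}, which he applied
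to networks in \cite{Z97}. The relation between COE($D$) and ${\rm O}(D+1)$ is due to
Matsumoto \cite{mats} and was used in \cite{N15}.

We multiply the identities (\ref{cf}) of all the cavities, so that $U$ becomes the direct
sum of the corners. Fix $0<z<1$ and choose
\be\fl
a_p=J_p,\quad b_p=H_p\quad\mbox{(lead ports)},\qquad
a_p=\sqrt z\,\phi_{\bar p},\quad b_p=\sqrt z\,\phi_p^*\quad\mbox{(internal ports)},
\ee
and likewise for the primed variables. Here $J,H$ are sources, and $\phi_p,\phi'_p$ are
standard complex Gaussian row vectors of length $N$. For $\beta=2$ these vectors are all
independent. For $\beta=1$ we impose $\phi_{\bar p}=\phi_p^*$ and $H=J$, and the same with
primes. We now average over the Gaussian vectors. On both sides, the quadratic part of the
exponent has modulus at most $z\sum(|\phi|^2+|\phi'|^2)$, summed over independent vectors,
so the averages may be interchanged.

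On the left we complete the square. For $\beta=2$ the quadratic form is
$z\phi^\dag U\Pi\phi$. For $\beta=1$ the exponent is $\tr(a^TUa)/2$, where each column $x$
of $a-J$ is Gaussian and $xx^T$ has mean $z\Pi$. In both cases the unprimed vectors give
\be
\det(1-z\Pi U)^{-\beta N/2}\exp\left(\frac\beta2\tr[H^T\S(z)J]\right).
\ee
The primed vectors give the same expression with $U^*$, $H'$ and $J'$.

On the right, let $p$ belong to cavity $u$ and $\bar p$ to cavity $v$. The vectors
$\phi=\phi_p$ and $\phi'=\phi'_p$ occur only in
$\exp(z\phi Z_v\phi'^T+z\phi^*Z_u^*\phi'^\dag)$. Averaging over $\phi'$ gives
$\exp(z^2\phi Z_vZ_u^\dag\phi^\dag)$, and averaging this over $\phi$ gives
$\det(1-z^2Z_vZ_u^\dag)^{-1}$. There is one such factor for each internal port when
$\beta=2$, and one for each internal channel when $\beta=1$. Their product is the product
of determinants in (\ref{model2}), with $\zeta=z^2$. The lead ports contribute
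\be\label{sources}
\exp\left(\frac\beta2\sum_p[J_pZ_{v(p)}J_p'^T+H_pZ^*_{v(p)}H_p'^T]\right),
\ee
where $v(p)$ is the cavity of port $p$.

Differentiate with respect to $J_{i_kk}$, $H_{o_kk}$, $J'_{i'_kk}$ and $H'_{o'_kk}$, for
$k=1,\ldots,n$, and set the sources to zero. On the left, different columns of the sources
do not mix, and we obtain $f(z)h(z)^*$. On the right, (\ref{sources}) pairs unprimed with
primed derivatives in the same channel, and we obtain $\Ob(Z)$. Hence
\be\label{dual}
G(z^2)=\E_N\left[\,|\det(1-z\Pi U)|^{-\beta N}f(z)h(z)^*\right].
\ee

The coefficient of $z^{2t}$ inside this average is a polynomial in $N$ and in the elements
of the corners and their conjugates. The moments of the corner at cavity $v$ are generated
by (\ref{bessel}), with $A$ and $B$ supported on that corner. Only partitions with at most
$M_v$ rows then appear. These moments are therefore rational functions of $N$, given by
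the same formula for all integers $N\ge0$, with denominators $[M_v+2N]_\mu$. Since
$i\le M_v$, every factor in (\ref{poch}) is at least one for $N\ge0$. So $G_t$ is rational
in $N$ and regular at $N=0$.

At $N=0$ the determinant in (\ref{dual}) disappears, and the corners are the full matrices
$U_v$. The value of $G_t$ there is $\sum_{t_1+t_2=2t}\E f_{t_1}h^*_{t_2}=\M_t$. Together
with (\ref{length}), this proves (\ref{resultA}).

\section{Agreement to All Orders}

Multiply all the numbers $C_{uv}$ and $R_v$ by an integer $\Lambda$, keeping the channels
in (\ref{moment}) fixed. A diagram whose encounters have $q_1,q_2,\ldots$ stretches has
$n+\sum_jq_j$ links, so its weight is proportional to $\Lambda^{-n-r}$ with
$r=\sum_j(q_j-1)$. Let $g_r\Lambda^{-n-r}$ be the total weight of the finitely many
diagrams with given $r$. We prove that, for every $r_0$, as $\Lambda\to\infty$,
\be\label{resultB}
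\M=\sum_{r<r_0}g_r\Lambda^{-n-r}+O(\Lambda^{-n-r_0}).
\ee
The corresponding expansion of $\E\,p_\lambda(\T)$ follows, since a sum over channels
contains finitely many types of terms, each with a multiplicity polynomial in $\Lambda$.
Below, the constants $c_1,c_2$ depend only on the moment and on the unscaled network.

We first estimate $\M_t$. Expand the determinants in (\ref{model2}) by (\ref{detexp}),
with exponents $\kappa_{uv}=\beta C_{uv}/2$ and orders $j_{uv}$ adding up to $t$. Then
average each $Z_v$ by the Weingarten formula (\ref{wein}), in which the degree $2j_v$ in
$Z_v$ and $Z_v^*$ is at most $2(t+n)$. For each choice of permutations and pairings, the
sum over matrix indices is either zero or a power of $N$. At $N=0$ it is therefore $0$ or
$1$. This defines a rational function of $\Lambda$, which we consider for complex
$|\Lambda|\ge c_1(t+1)^2$. If $c_1$ is large, the bound (\ref{wgbound}) applies throughout
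this region. By (\ref{resultA}), the function equals $\M_t$ at the positive integers in
the region, and we denote it by $\M_t$ as well.

Take absolute values term by term. For $\kappa\neq0$ we have
\be
\sum_{\sigma\in S_j}|\kappa|^{{\rm cyc}(\sigma)}=\prod_{i=0}^{j-1}(|\kappa|+i)
\le|\kappa|^je^{j^2/|\kappa|}.
\ee
By (\ref{wgbound}), cavity $v$ contributes at most a constant times $|M_v|^{-j_v}$ times
the number of Wick pairings of its $2j_v$ factors. Apart from the constant, this is the
corresponding moment of a scalar Gaussian variable $y_v$ of variance $1/|M_v|$, real or
complex according to $\beta$. Thus $|\M_t|$ is at most a constant times the coefficient of
$\zeta^t$ in the Gaussian average of
\be
\Ob(y)\exp\left(\zeta\sum_{u,v}|\kappa_{uv}|\,y_uy_v^*\right),
\ee
where $\Ob(y)$ is (\ref{obs}) with every element of $Z_v$ replaced by $y_v$. This average
is $|\Lambda|^{-n}[\det K(0)/\det K(\zeta)]^{\beta/2}$ times a polynomial in the elements
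of $K(\zeta)^{-1}$, with $K(\zeta)$ taken at $\Lambda=1$. It is analytic for
$|\zeta|\le1/\rho$. Therefore
\be\label{bound}
|\Lambda^n\M_t|\le c_2\rho^t\qquad\mbox{for}\quad|\Lambda|\ge c_1(t+1)^2.
\ee

It follows that $\Lambda^n\M_t=\sum_{r\ge0}g_{r,t}\Lambda^{-r}$ in this region. Let us
identify the coefficients. For integer $N\ge n$, $G_t$ is the average of a polynomial
against a weight with a unique, nondegenerate maximum at $Z=0$. By Laplace's method, its
expansion in $1/\Lambda$ is the coefficient of $\zeta^t$ in the Wick expansion of
(\ref{model}). Each order is a polynomial in $N$, both in the Wick expansion and in the
Weingarten expansion, so the two also agree at $N=0$. Hence $\sum_tg_{r,t}\zeta^t$ is the
sum of the diagrams of order $r$ with weights $K(\zeta)^{-1}$ and $-K(\zeta^q)$. This is
analytic for $|\zeta|\le1/\rho$, and so $\sum_tg_{r,t}=g_r$.

Cauchy's inequality and (\ref{bound}) give $|g_{r,t}|\le c_2\rho^t[c_1(t+1)^2]^r$. Put
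$\tau=\lfloor\Lambda^{1/3}\rfloor$. For large $\Lambda$ and all $t\le n\tau$ we have
$\Lambda\ge2c_1(t+1)^2$, so that
\be
\left|\Lambda^n\M_t-\sum_{r<r_0}g_{r,t}\Lambda^{-r}\right|
\le2c_2\rho^t\left(\frac{c_1(t+1)^2}{\Lambda}\right)^{r_0}.
\ee
We sum over $t\le n\tau$. Since $\sum_{t>n\tau}|g_{r,t}|$ is exponentially small in
$\tau$, we find
\be\label{short}
\sum_{t\le n\tau}\M_t=\sum_{r<r_0}g_r\Lambda^{-n-r}+O(\Lambda^{-n-r_0}).
\ee

It remains to show that longer paths are negligible. The idea is that the short paths
already carry all the current. Set $\zeta=1$, so that the weight in (\ref{model}) is
$W=\prod_{u,v}\det(1-Z_uZ_v^\dag)^{\beta K_{uv}/2}$, and let $\wl\cdot\wrr$ denote the
normalized Wick series. Because $K$ is positive definite, this series is the Laplace
expansion of the integral with a smooth cutoff around $Z=0$. We may therefore integrate by
parts in it.

Let $E$ be the matrix whose only nonzero element is $E_{11}=1$, and now write
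$y_v=(Z_v)_{11}$. Consider the vector field $\delta Z_v=E-Z_vEZ_v$, for all $v$ at once.
It satisfies
\be
\delta(Z_uZ_v^\dag)=(1-Z_uZ_v^\dag)EZ_v^\dag+Z_uE(1-Z_uZ_v^\dag),
\ee
so that $\delta\log\det(1-Z_uZ_v^\dag)=-y_u-y_v^*$. The row sums of $K$ then give
\be
\delta\log W=-\frac\beta2\sum_vR_v(y_v+y_v^*).
\ee
The divergence of the field is $-\beta N\sum_v(y_v+y_v^*)$, and $\delta y_u=1-y_u^2$. For
$\beta=2$ we have $\wl y_uy_v\wrr=0$, while for $\beta=1$ we have $y_v^*=y_v$. In both
cases, integration by parts yields
\be\label{ward}
\wl y_u^2\wrr+\sum_v(R_v+2N)\wl y_uy_v^*\wrr=1.
\ee

Let $i$ be a lead channel attached to $u$. By (\ref{obs}), the left side of (\ref{ward})
at $N=0$ is the semiclassical series for $\sum_o|\S_{oi}|^2$. Its first term, present only
for $\beta=1$, is coherent backscattering. So this series is exactly one.

Write $\S^{(t)}$ for the coefficient of $z^t$ in $\S(z)$, and $O(\Lambda^{-\infty})$ for a
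quantity that decays faster than any power. Equations (\ref{ward}) and (\ref{short}), with
$n=1$, show that $\sum_o\sum_{t\le\tau}\E|\S^{(t)}_{oi}|^2=1+O(\Lambda^{-\infty})$. The
sum over all $t$ is at most one, because $\S(z)$ is a contraction. Every term is
nonnegative, and therefore
\be\label{tail}
\sum_{t>\tau}\E|\S^{(t)}_{oi}|^2=O(\Lambda^{-\infty}).
\ee

For general $n$, replace the factors of $f(z)$, one at a time, by their Taylor polynomials
of degree $\tau$. These are bounded by $\tau+1$ on the unit circle. In the $L^2$ norm over
$U$ and the circle, the total error is at most $n(\tau+1)^{n-1}$ times the largest error
in one factor, and so it is $O(\Lambda^{-\infty})$ by (\ref{tail}). The resulting
polynomial has degree at most $n\tau$. Hence
$\sum_{t>n\tau}\E|f_t|^2=O(\Lambda^{-\infty})$, and the Cauchy--Schwarz inequality gives
$\sum_{t>n\tau}|\M_t|=O(\Lambda^{-\infty})$. With (\ref{length}) and (\ref{short}), this
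proves (\ref{resultB}).

\section{Chains of Cavities}

Let the $L$ cavities be placed in series. The successive contacts have $N_0,\ldots,N_L$
channels, the first and last being the leads. Let $m=\min_jN_j$. By (\ref{resultA}) we may
evaluate the model on the RMT side.

We build the chain outwards from a narrowest contact, which by itself is a perfect
conductor with $m$ channels. Suppose that the piece built so far has exactly $m$ nonzero
transmission eigenvalues. By the polar decomposition \cite{beenakker}, it consists of an
$m$-channel conductor and some totally reflected channels, up to unitary changes of basis
at its two ends. Attach the next cavity, whose far contact has $N_j\ge m$ channels. The
change of basis can be absorbed in its matrix $U$ without altering the distribution.

The reflected channels close some ports of this cavity. Labelling the closed ports by $2$
and the others by $1$, we are left with
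\be
U'=U_{11}+U_{12}(1-U_{22})^{-1}U_{21}.
\ee
This matrix is unitary of dimension $m+N_j$, and symmetric if $\beta=1$. The map
$U\to(w\oplus1)U(w'\oplus1)$, with $w,w'$ unitary and $w'=w^T$ for $\beta=1$, preserves
the ensemble and sends $U'$ to $wU'w'$. So $U'$ again belongs to the circular ensemble, as
is known \cite{brouwer,neretin}. It acts as an isotropic $m$-channel conductor, whose
transmission eigenvalues have the Jacobi density \cite{beenakker}
\be\label{jacobi}
{\rm const}\times|\Delta(T)|^\beta\prod_{i=1}^mT_i^{\beta(N_j-m+1)/2-1},
\ee
where $\Delta$ is the Vandermonde determinant. The enlarged piece again has $m$ nonzero
transmission eigenvalues.

Transfer matrices of $m$-channel conductors lie in ${\rm U}(m,m)$ for $\beta=2$ and in
${\rm Sp}(2m,\mathbb{R})$ for $\beta=1$. Transmission eigenvalues label their double
cosets under the maximal compact subgroup. At each step above, two transfer matrices are
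multiplied with an independent Haar element of that subgroup between them. The law for the
chain is therefore the convolution of the $L$ bi-invariant laws (\ref{jacobi}), one for
each contact except the one we started from. This convolution is commutative. In
particular, for $\beta=1,2$, the distribution of the nonzero transmission eigenvalues does
not depend on the order of $N_0,\ldots,N_L$.

From now on $\beta=2$, and we compute the convolution with the spherical transform. This
is a standard method for products of invariant random matrices, where it is known to
preserve determinantal structure \cite{KK}; for invariant pseudo-unitary ensembles see
\cite{WW}. We claim no novelty for the method.

Put $x_i=1/T_i-1$ and
\be
\gamma_a(k)=\Gamma(a+1/2+ik)\,\Gamma(a+1/2-ik).
\ee
By (\ref{spherical}) and (\ref{andreief}), an integrable density of the form
$\Delta(x)\det[w_l(x_i)]$ has spherical transform proportional to
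$\det[\hat w_l(k_i)]/\Delta(k^2)$, where the hat denotes the Mehler--Fock transform. If
the $\hat w_l$ are a common function $\Theta(k)$ times a basis of the polynomials in $k^2$
of degree less than $m$, this is proportional to $\prod_i\Theta(k_i)$.

In the variables $x$, the density (\ref{jacobi}) has this form, with
$w_l=(1+x)^{-N_j-l-1}$ and $0\le l<m$. By (\ref{power}), its function $\Theta$ is
$\gamma_{N_j}$. The transform for the chain is thus proportional to $\prod_i\Theta(k_i)$,
with $\Theta=\gamma_m^{-1}\prod_{j=0}^L\gamma_{N_j}$.

To invert it, define for $0\le l<m$
\be\label{Phi}\fl
\Phi_l(k)=\prod_{j=0}^L\frac{\gamma_{N_j}(k)}{(N_j+l)!\,(N_j-l-1)!},\qquad
\hat q_l(k)=\frac{(-1)^l(2l+1)\,\Phi_l(k)}{[k^2+(l+1/2)^2]\,\gamma_0(k)}.
\ee
We have $\gamma_m/\gamma_0=\prod_{j<m}[k^2+(j+1/2)^2]$ and
\be\fl
\prod_{0\le j<m,\ j\ne l}\left[(j+1/2)^2-(l+1/2)^2\right]
=\frac{(-1)^l(m+l)!\,(m-l-1)!}{2l+1}.
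\ee
So, with $\xi_l=i(l+1/2)$, the function $\hat q_l$ is $\Theta(k)/\Theta(\xi_l)$ times the
Lagrange polynomial in $k^2$ which equals one at $\xi_l$ and vanishes at the other
$\xi_j$. It is even, analytic for $|{\rm Im}\,k|<m+1/2$, and decays exponentially along
this strip.

Let $q_l(x)$ be its inverse transform, which is bounded. Moving the contour in
(\ref{Qform}) to ${\rm Im}\,k=-m$ shows that $q_l(x)=O(x^{-m-1/2})$ for large $x$. The
forward transform of $q_l$ therefore converges for $|{\rm Im}\,k|<m$, where it equals
$\hat q_l$ by analyticity. At $k=\xi_j$ its kernel is the Legendre polynomial $P_j(1+2x)$,
and we get $\int_0^\infty P_j(1+2x)q_l(x)dx=\delta_{jl}$. Consequently,
\be\label{jpdf}
\frac{1}{m!}\det[P_l(1+2x_i)]\,\det[q_l(x_i)]
\ee
is integrable, has total mass one, and has spherical transform proportional to
$\prod_i\Theta(k_i)$. Since the transform is injective, (\ref{jpdf}) is the joint density
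for the chain.

We can now average Schur functions. The Legendre polynomials expand as
\be
P_l(1+2x)=\sum_{b=0}^l\alpha_{lb}T^{-b},\qquad
\alpha_{lb}=\frac{(-1)^{l+b}(l+b)!}{(l-b)!\,b!^2}.
\ee
The functions $\tilde q_b=\sum_{l\ge b}\alpha_{lb}q_l$ are thus dual to the powers
$T^{-b}$, $0\le b<m$, and (\ref{jpdf}) equals $\det[T_i^{-b}]\det[\tilde q_b(x_i)]/m!$.
Using $s_\mu(T)=\det[T_i^{\mu_j-j+1}]/\det[T_i^{1-j}]$ and (\ref{andreief}), we find
\be\label{bigdet}
\E\,s_\mu(\T)=\det\left[\int_0^\infty T^{\mu_j-j+1}\tilde q_b(x)\,dx
\right]_{1\le j\le m,\ 0\le b<m}.
\ee

Write $\mu=(a_1,\ldots,a_r|b_1,\ldots,b_r)$ in Frobenius notation, so that $a_j=\mu_j-j$
and $b_j=\mu'_j-j$, with $\mu'$ the conjugate partition. By duality, each row $j>r$ of
(\ref{bigdet}) is a unit vector, with its one in column $j-1-\mu_j$. These columns
increase with $j$, and the remaining columns are $b_1>\cdots>b_r$. Removing the unit rows
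and their columns leaves an $r\times r$ determinant with columns in the order
$b_1,\ldots,b_r$, multiplied by the sign $(-1)^{b_1+\cdots+b_r}$. Since
$p_\lambda=\sum_\mu\chi_\mu(\lambda)s_\mu$, we arrive at
\be\label{resultC}
\E\,p_\lambda(\T)=\sum_{\mu\vdash n}\chi_\mu(\lambda)\,\det[I_{a_ib_j}]_{1\le i,j\le r},
\ee
where $I_{ab}=(-1)^b\int_0^\infty T^{a+1}\tilde q_b\,dx$. Inserting the inversion formula
(\ref{MF}) and integrating over $x$ with (\ref{power}) gives
\be\label{hook}\fl
I_{ab}=\frac{1}{(a!\,b!)^2}\sum_{l=b}^{m-1}(2l+1)\frac{(l+b)!}{(l-b)!}
\int_0^\infty\frac{2k\tanh(\pi k)}{k^2+(l+1/2)^2}\,
\frac{\gamma_a(k)}{\gamma_0(k)}\,\Phi_l(k)\,dk.
\ee
Partitions with more than $m$ rows have $b_1\ge m$ and contribute zero, as they should.

Equations (\ref{resultC}) and (\ref{hook}) extend (\ref{one}) to any chain. The mean
conductance is $I_{00}$. For single-channel contacts it equals $1/2$ when $L=1$ and
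$\pi^2/3-3$ when $L=2$. The second value can be checked independently: it is the integral
over the unit square of $T_1T_2/(T_1+T_2-T_1T_2)$, the phase-averaged transmission of two
scatterers.

For a long chain with all $N_j=m$, the term $l=0$ dominates, because $(m+l)!(m-l-1)!$
increases with $l$. Laplace's method at $k=0$ then gives, as $L\to\infty$,
\be\fl
\E\,\tr\,\T\sim2\left(\frac{\pi}{L\,(\log\Gamma)''(m+1/2)}\right)^{3/2}
\left(\frac{\Gamma(m+1/2)^2}{m!\,(m-1)!}\right)^{L+1}.
\ee
The matrix model therefore contains Anderson localization, with the exact decay rate of
the mean conductance for every $m$. If instead all $N_j\to\infty$ with $\sum_j1/N_j\to s$,
then $\Phi_l(k)\to e^{-s[k^2+(l+1/2)^2]}$. With this replacement, $I_{00}$ becomes
Zirnbauer's formula for the conductance of a thick disordered wire \cite{Z92}.

\section{Conclusions}

Replacing the number of channels by the Kirchhoff matrix turns the semiclassical matrix
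model of \cite{N13,N15} into a model for any network of chaotic cavities. We have shown
that it agrees exactly with RMT, and that its diagrams give the asymptotic expansion of
every moment of the scattering matrix. For chains with broken time-reversal symmetry, all
counting statistics reduce to one-dimensional integrals.

The expansion (\ref{resultB}) holds for a fixed network. We do not claim that it converges
or that it is uniform in the number of cavities. The exact formulas (\ref{resultA}) and
(\ref{resultC}) need no such qualification. We have not treated spin--orbit coupling,
tunnel barriers in the contacts, or a finite Ehrenfest time. An analogue of (\ref{hook})
for $\beta=1$ would also be of interest, since the reduction to a convolution of Jacobi
laws holds in that case too.

\section*{Appendix}

We list here the known results used in the text.

\textit{Corners.} The $N\times N$ corner of a Haar matrix from ${\rm U}(M+2N)$, for
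$\beta=2$, or from ${\rm O}(M+2N+1)$, for $\beta=1$, has density proportional to
$\det(1-ZZ^\dag)^{\beta M/2}$ on $\|Z\|<1$ \cite{forrester}.

\textit{Generating functions.} Let $Y_\mu(X)$ be the Schur ($\beta=2$) or zonal
($\beta=1$) polynomials, normalized by $\sum_{\mu\vdash j}Y_\mu(X)=(\tr X)^j$. They depend
only on the nonzero eigenvalues of $X$, and vanish if $\mu$ has more rows than the rank of
$X$. For $U$ from CUE($D$) or COE($D$),
\be\label{bessel}
\E\,e^{\tr(UA)+\tr(U^\dag B)}=F_D(AB),\qquad
F_D(X)=\sum_\mu\frac{Y_\mu(X)}{|\mu|!\,[D]_\mu},
\ee
where $A,B$ are symmetric in the second case and terms with $Y_\mu=0$ are omitted. This is
the Faraut--Kor\'anyi comparison of the Fischer and Shilov boundary inner products
\cite{FKor}, for square and for symmetric matrices. With $\beta=1$ in $F_D$, James'
formula \cite{james} reads
\be\label{james}
\int_{{\rm O}(D+1)}dO\,e^{\tr(OX)}=F_D(XX^T/4).
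\ee
We also use the cycle index expansion, in which ${\rm cyc}(\sigma)$ is the number of
cycles and $p_\sigma$ is the power sum of the cycle type,
\be\label{detexp}
\det(1-\zeta X)^{-\kappa}=\sum_{j\ge0}\frac{\zeta^j}{j!}
\sum_{\sigma\in S_j}\kappa^{{\rm cyc}(\sigma)}p_\sigma(X).
\ee

\textit{Weingarten formula.} The Haar average of a product of $2j$ elements of a matrix
from ${\rm O}(d)$, or of $j$ elements and $j$ conjugate elements of a matrix from
${\rm U}(d)$, is \cite{CS}
\be\label{wein}
\sum_{\sigma,\sigma'}\delta_\sigma({\rm rows})\,\delta_{\sigma'}({\rm columns})\,
\Wg(\sigma,\sigma').
\ee
Other products average to zero. Here $\sigma,\sigma'$ run over the Wick pairings of the
factors, and $\delta_\sigma$ equates paired indices. The matrix $\Wg$ is the inverse of
the matrix $d^{\,{\rm loops}(\sigma\cup\sigma')}$, which has diagonal $d^j$ and row sums
$\prod_{i<j}(d+2i/\beta)$. For complex $d$ with $|d|\ge3j^2$, the off-diagonal elements in
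a row of this last matrix thus have total modulus at most $|d|^j(e^{1/3}-1)<|d|^j/2$. The
Neumann series then gives
\be\label{wgbound}
\sum_{\sigma'}|\Wg(\sigma,\sigma')|\le2|d|^{-j}.
\ee
In the text, $d=M_v+2N+2/\beta-1$.

\textit{Mehler--Fock transform.} Let $\psi_k(x)=P_{-1/2+ik}(1+2x)$, a Legendre function.
It obeys $|\psi_k(x)|\le{\rm const}\,(1+x)^{|{\rm Im}\,k|-1/2}\log(2+x)$ for bounded
${\rm Im}\,k$. The transform and its inverse are \cite{koorn}
\be\label{MF}\fl
\hat w(k)=\int_0^\infty w(x)\psi_k(x)\,dx,\qquad
w(x)=\int_0^\infty2k\tanh(\pi k)\,\hat w(k)\psi_k(x)\,dk,
\ee
and for integer $a\ge0$,
\be\label{power}
\int_0^\infty(1+x)^{-a-1}\psi_k(x)\,dx=\frac{\gamma_a(k)}{a!^2}.
\ee
The identity $Q_\nu-Q_{-\nu-1}=\pi\cot(\pi\nu)P_\nu$ turns the inversion formula into
\be\label{Qform}
w(x)=\frac{2i}{\pi}\int_{-\infty}^\infty k\,\hat w(k)\,Q_{-1/2+ik}(1+2x)\,dk.
\ee
By Heine's integral, $Q_\nu(1+2x)$ is analytic in ${\rm Re}\,\nu>-1$ for $x>0$, and
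$|Q_\nu(1+2x)|\le Q_{{\rm Re}\,\nu}(1+2x)=O(x^{-{\rm Re}\,\nu-1})$ for large $x$.

\textit{Spherical transform.} Finite bi-invariant measures on ${\rm U}(m,m)$ or
${\rm Sp}(2m,\mathbb{R})$ commute under convolution. Integration against the spherical
functions with real parameters is injective on such measures, and turns convolutions into
products \cite{helgason}. For ${\rm U}(m,m)$ the spherical functions are given by the
Berezin--Karpelevich formula \cite{hoog},
\be\label{spherical}
{\rm const}\times\frac{\det[\psi_{k_j}(x_i)]}{\Delta(x)\,\Delta(k^2)}.
\ee
Finally, Andr\'eief's identity is
\be\label{andreief}\fl
\int dx_1\cdots dx_m\det[u_j(x_i)]\det[w_l(x_i)]=m!\,\det\left[\int u_j(x)w_l(x)\,dx\right].
\ee

\end{document}
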